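\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\G{{\mathcal G}}
\def\B{{\mathcal B}}

\begin{document}

\title{Connectedness of the Set of Global Solutions and Density of Ancient
Solutions for the Semilinear Heat Equation in Grid Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the Dirichlet problem for $\partial_tu=\Delta u+|u|^{p-1}u$ with a
Sobolev subcritical exponent, in a box or in any connected finite union of cells
of a rectangular grid, in any dimension. We show that the values of ancient
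solutions are dense in the phase space, and that every equilibrium is reached by
a connecting orbit from all but finitely many members of one fixed sequence of
equilibria. It follows that the initial data of global solutions, with no
restriction on sign or symmetry, form a connected set.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain. Our subject is the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+f(u),\quad & t>0,\ x\in\Omega,\\[3pt]
u(t,x)=0, & t>0,\ x\in\partial\Omega,\\[3pt]
u(0,x)=\varphi(x), & x\in\Omega,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{eq:1.2}
f(u)=|u|^{p-1}u,\qquad 1<p<p_S:=\frac{n+2}{(n-2)_+}.
\end{equation}
It generates a local semiflow $S(t)$ on the space $X:=C_0(\Omega)$ of continuous
functions on $\overline\Omega$ that vanish on $\partial\Omega$. Small data give
global solutions, while data of negative energy lead to blow-up. A basic problem
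is to describe the set
\[
\G:=\{\varphi\in X:\ S(t)\varphi\ \mbox{exists for all}\ t\ge0\}.
\]
We begin with what is known about $\G$ and about two related questions.

\medskip\noindent
{\it The set of global data.}
The nonnegative elements of $\G$ form a convex set, by the comparison principle
(see Lions \cite{L}). Without a sign condition, global solutions in smooth
domains are bounded \cite{CL} and obey a priori estimates \cite{Q}, but the
geometry of $\G$ is much less clear. Cazenave, Dickstein and Weissler
investigated it in \cite{CDW1,CDW2,CDW3}. They showed that $\G$ fails to be
convex, and that it need not even be star-shaped with respect to the origin; see
also \cite{DPS} for the planar case and \cite{GW} for data of high energy. This
leaves the more elementary question whether $\G$ is connected. To our knowledge
it has not been answered, under \eqref{eq:1.2}, for any bounded domain of
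dimension $n\ge2$.

\medskip\noindent
{\it Connecting orbits.}
Every global solution accumulates at an equilibrium, so the question is
essentially one about orbits joining equilibria. In one space dimension these
orbits are governed by the zero number and are well understood \cite{BF,FM}. In
higher dimensions, topological methods give equilibria that are connected to zero
(see Ackermann and Bartsch \cite{AB}, and \cite{QS}). Such methods say little
about a prescribed sign-changing equilibrium. For instance, they do not exclude a
pair of equilibria, created in a saddle-node bifurcation, which are joined to
each other and to nothing else.

\medskip\noindent
{\it Backward extension.}
For the linear heat equation, the data whose solutions extend to all negative
times are dense. If the sign of $f$ in \eqref{eq:1.1} is reversed, only the zero
solution extends in this way. Bardos and Tartar \cite{BT} conjectured that
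backward extendable data are dense for the Navier--Stokes equations. In the
periodic planar case this was proved in a weak norm by Constantin, Foias,
Kukavica and Majda \cite{CFKM}, and recently in the energy norm by Barnes, Liew
and Titi \cite{BLT}. For several other dissipative equations the corresponding
statement fails (see \cite{GT}). The method of \cite{CFKM} rests on global
forward solvability and on two quadratic invariants of the nonlinear term.
Neither is available for \eqref{eq:1.1}.

\medskip
Here we answer all three questions when $\Omega$ is a union of cells of a
rectangular grid, in every dimension and in the whole range \eqref{eq:1.2}. Such
domains need not be convex, symmetric or simply connected, and every bounded
domain is an increasing union of them. We do not settle the case of a general
domain. In particular, no smooth domain of dimension $n\ge2$ is covered.

The proof starts from an equilibrium with a fine checkerboard pattern, which can
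collapse to zero in a very short time. The linearization along this collapse has
a positive periodic solution that tends to $0$ as $t\to-\infty$ and to $1$ as
$t\to+\infty$. Multiplying it by a slowly varying function $g$, we obtain a
perturbed collapse that leaves the profile $g$ behind. This product ansatz is the
factorization used in periodic homogenization (see e.g. \cite{V}). The use of a
decaying oscillation to deposit a prescribed low-frequency field also appears,
through a different and quadratic mechanism, in the work of Coiculescu and
Palasek \cite{CP} on the Navier--Stokes equations. The main difficulty is that no
spectral gap for the linearization is available uniformly in the mesh of the
pattern. We therefore solve the linear problem with a small loss in the
exponential rate, and recover the loss from the nonlinearity.

\medskip
Section~2 contains the statements and Section~3 the auxiliary results. The
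periodic collapse is constructed in Section~4, and the theorems are proved in
Sections~5--7. Section~8 treats periodic boundary conditions, for which two of
the results hold for every $p>1$.

We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_q$ for the $L^q$ norm.
By $C_c^2(\Omega)$ we mean the $C^2$ functions with compact support in $\Omega$,
with the norm $\|\cdot\|_{C^2}$. The letters $C$ and $c$ stand for positive
constants that may change at each occurrence. We put $\delta:=\min\{1,p-1\}$, so
that $f'$ is H\"older continuous of order $\delta$ on bounded sets.

\section{Main results}
Fix $a_1,\dots,a_n>0$ and put $Q:=(0,a_1)\times\dots\times(0,a_n)$. The
{\it grid hyperplanes} $\{x_i=ja_i\}$, $j\in\Z$, divide $\R^n$ into translates of
$\overline Q$, which we call {\it cells}.

\begin{definition}[Grid domain]
A grid domain is a nonempty connected open set that is the interior of a finite
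union of cells.
\end{definition}

\begin{definition}[Ancient solution, connecting orbit]
A solution on an interval $I$ is a function $u\in C(I;X)$ such that
\[
u(t)=e^{(t-s)\Delta}u(s)+\int_s^te^{(t-\sigma)\Delta}f(u(\sigma))\,d\sigma,
\qquad s,t\in I,\quad s<t,
\]
where $\Delta$ is the Dirichlet Laplacian. It is an equilibrium if it does not
depend on $t$, and it is ancient if $I\supset(-\infty,0]$. For an equilibrium
$w$, we denote by $W^u(w)$ the set of values $u(0)$ of ancient solutions with
$u(t)\to w$ in $X$ as $t\to-\infty$. A connecting orbit from $w_-$ to $w_+$ is a
solution on $\R$ with $u(t)\to w_\pm$ in $X$ as $t\to\pm\infty$.
\end{definition}

Since $p<p_S$, constrained minimization gives a positive equilibrium $\phi$ in
$Q$. We fix one and extend it to a function $\Phi$ on $\R^n$ by odd reflection in
the grid hyperplanes. Then
\begin{equation}\label{eq:2.1}
\Phi_k(x):=k^{\frac2{p-1}}\Phi(kx),\qquad k\in\N,
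\end{equation}
is an equilibrium in every grid domain.

Our first result concerns the set of global data.

\begin{theorem}\label{T1}
Let $n\ge1$, assume \eqref{eq:1.2}, and let $\Omega$ be a grid domain. Then $\G$
is connected. Moreover, every $\varphi\in\G$ for which $S(t)\varphi$ converges in
$X$ as $t\to\infty$ is joined to $0$ by a continuous path in $\G$.
\end{theorem}

It is a consequence of the following description of connecting orbits.

\begin{theorem}\label{T2}
Under the hypotheses of Theorem~\ref{T1}, let $w$ be any equilibrium. Then for
all sufficiently large $k$ there is a connecting orbit from $\Phi_k$ to $w$.
\end{theorem}

\begin{remark}
(i) The equilibrium $w$ may be degenerate or non-isolated, and no symmetry is
assumed.

(ii) If $p>p_S$ and $\Omega$ is a box, the Pohozaev identity shows that $0$ is
the only equilibrium. So a restriction on $p$ is needed.
\end{remark}

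The unstable sets of the equilibria \eqref{eq:2.1} in fact approach every point
of the phase space.

\begin{theorem}\label{T3}
Under the hypotheses of Theorem~\ref{T1},
\[
\lim_{k\to\infty}\operatorname{dist}_X\bigl(\varphi,W^u(\Phi_k)\bigr)=0
\qquad\mbox{for every}\ \varphi\in X.
\]
In particular, the values of bounded ancient solutions are dense in $X$, and
$S(t)$ has dense range for every $t>0$.
\end{theorem}

When the Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $-\Delta$ have
large gaps, we obtain more than connectedness.

\begin{theorem}\label{T4}
Under the hypotheses of Theorem~\ref{T1}, suppose that
\begin{equation}\label{eq:2.2}
\sup_j\,(\lambda_{j+1}-\lambda_j)=\infty.
\end{equation}
Let $K\subset\G$ be compact and satisfy
\begin{equation}\label{eq:2.3}
\sup\{\|S(t)\varphi\|:\ \varphi\in K,\ t\ge0\}<\infty.
\end{equation}
Then the inclusion $K\to\G$ is homotopic in $\G$ to a constant map.
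\end{theorem}

\begin{remark}
Condition \eqref{eq:2.2} holds for intervals and, by \cite{R}, for planar
rectangles whose squared side ratio is rational. The a priori estimate of
Quittner \cite{Q} says that \eqref{eq:2.3} holds for every compact $K\subset\G$.
It is stated for smooth domains, but its proof uses only the energy identities,
embedding theorems and maximal regularity, which hold in a rectangle by
reflection. Together with this estimate, Theorem~\ref{T4} shows that for such
rectangles $\G$ is path connected and all its homotopy groups vanish. None of our
proofs uses \cite{Q}.
\end{remark}

\section{Preliminaries}
Let $D$ be a grid domain. Every boundary point lies in a cell disjoint from $D$,
so $D$ satisfies an exterior cone condition. The following facts are therefore
standard.
\begin{itemize}
\item[$(S_1)$] The Dirichlet semigroup $e^{t\Delta}$ has a nonnegative kernel
bounded by the Gauss kernel. It is strongly continuous on $C_0(D)$, and it maps
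$L^2(D)$ into $C_0(D)$ for $t>0$.
\item[$(S_2)$] For $V\in C(\overline D)$, the operator $L=\Delta+V$ is
self-adjoint in $L^2(D)$ and has discrete spectrum. The semigroup $e^{tL}$ is
strongly continuous on $C_0(D)$, maps $L^2(D)$ into $C_0(D)$ for $t>0$, and
satisfies $|e^{tL}\psi|\le e^{t\max V}e^{t\Delta}|\psi|$.
\end{itemize}
The first two lemmas are classical (see \cite{H,QS}). We include the short proofs
because our domains are not smooth.

\begin{lemma}\label{L1}
If $\varphi\in\G$, then the closure of $\{S(t)\varphi:t\ge0\}$ in $X$ contains an
equilibrium.
\end{lemma}

\begin{proof}
Put $u(t)=S(t)\varphi$ and
$E(t)=\frac12\|\nabla u\|_2^2-\frac1{p+1}\|u\|_{p+1}^{p+1}$. For $t>0$,
\begin{equation}\label{eq:3.1}
E'=-\|\partial_tu\|_2^2,\qquad
\int_\Omega u\,\partial_tu\,dx=-2E+\frac{p-1}{p+1}\|u\|_{p+1}^{p+1}.
\end{equation}
If $E$ became negative, then $m=\|u\|_2^2$ would satisfy $m'\ge cm^{(p+1)/2}$ and
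blow up. Hence $E\ge0$ and $\int_1^\infty\|\partial_tu\|_2^2\,dt<\infty$. It
follows that $\|u(t)\|_2\le C\sqrt t$ for $t\ge1$, and that
$t_j\|\partial_tu(t_j)\|_2^2\to0$ along some sequence $t_j\to\infty$.

By \eqref{eq:3.1}, $u(t_j)$ is bounded in $L^{p+1}$, and hence in $H_0^1$. A
subsequence converges weakly in $H_0^1$ and strongly in $L^{p+1}$ to a weak
solution of $-\Delta w=f(w)$. Since $p<p_S$, this solution is bounded, and so
$w\in X$. Finally, $p+1>n(p-1)/2$, so the problem is locally well posed in
$L^{p+1}$, with continuous dependence in $L^\infty$ at positive times
\cite{W,BC}. That theory needs only the $L^q$--$L^r$ estimates implied by
$(S_1)$. Thus $u(t_j+\tau)\to w$ in $X$ for some $\tau>0$.
\end{proof}

\begin{lemma}\label{L2}
Let $w$ be an equilibrium. There exist a bounded projection $P$ of finite rank on
$X$, a number $\rho>0$ and a Lipschitz map
\[
h:\{y\in\ker P:\|y\|\le\rho\}\to PX,\qquad h(0)=0,
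\]
such that the solution with datum $w+y+h(y)$ is global and converges to $w$.
\end{lemma}

\begin{proof}
Let $L=\Delta+f'(w)$, and let $P$ be its spectral projection for $[0,\infty)$.
Choose $\sigma>0$ so that $L$ has no eigenvalue in $[-2\sigma,0)$. By $(S_2)$, as
operators on $X$,
\[
\|e^{tL}(I-P)\|\le Ce^{-2\sigma t},\qquad \|e^{-tL}P\|\le C,\qquad t\ge0.
\]
The map $N(z)=f(w+z)-f(w)-f'(w)z$ vanishes at $0$, and its Lipschitz constant on
a ball about $0$ tends to zero with the radius. Hence, for small $y\in\ker P$,
the right-hand side of
\[
z(t)=e^{tL}y+\int_0^te^{(t-s)L}(I-P)N(z(s))\,ds
-\int_t^\infty e^{(t-s)L}PN(z(s))\,ds
\]
is a contraction of a small ball for the norm
$\sup_{t\ge0}e^{\sigma t}\|z(t)\|$. The fixed point is Lipschitz in $y$, and
$w+z$ is a solution. We take $h(y)=Pz(0)$.
\end{proof}

The next lemma takes the place of an exponential dichotomy. For $\alpha>0$, let
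$Y_\alpha$ be the space of all $F\in C((-\infty,0];C_0(D))$ such that
\[
\|F\|_{Y_\alpha}:=\sup_{t\le0}e^{-\alpha t}\|F(t)\|<\infty.
\]

\begin{lemma}\label{L3}
Let $b>0$ and $0<\alpha<\beta$. There is a constant $A=A(n,b,\alpha,\beta)$ with
the following property. For every grid domain $D$ and every $V\in C(\overline D)$
with $0\le V\le b$, there is a linear operator
$\mathcal T:Y_\beta\to Y_\alpha$ of norm at most $A$ such that $r=\mathcal TF$ is
a mild solution of
\[
\partial_tr=\Delta r+Vr+F,\qquad t\le0.
\]
\end{lemma}

\begin{proof}
Put $L=\Delta+V$ and $H=b-L\ge0$. For a smooth function $m$ on $\R$, put
$\widetilde m(s)=m(b-s^2)e^{s^2}$. We first show, by the method of \cite{CGT},
that
\begin{equation}\label{eq:3.2}
\|m(L)\|_{L^\infty\to L^\infty}\le C(n)\,\|\widetilde m\|_{W^{n+2,1}(\R)}.
\end{equation}
Assume that the norm on the right equals $1$. Since $\widetilde m$ is even,
\[
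m(L)=e^{-H}\widetilde m(\sqrt H),\qquad
\widetilde m(\sqrt H)=\int_\R\mu(\sigma)\cos(\sigma\sqrt H)\,d\sigma,
\]
where $|\mu(\sigma)|\le C(1+|\sigma|)^{-n-2}$. For $j\in\Z^n$, let $\mathbf 1_j$
be the indicator function of $D\cap(j+[0,1)^n)$. The operator
$\cos(\sigma\sqrt H)$ has norm at most $1$ on $L^2$. By finite speed of
propagation for the wave equation, it enlarges supports by at most $|\sigma|$.
Therefore
\[
\|\mathbf 1_j\widetilde m(\sqrt H)\mathbf 1_l\|_{L^2\to L^2}
\le C(1+|j-l|)^{-n-1}.
\]
By $(S_1)$ and $(S_2)$ we also have
$\|\mathbf 1_ie^{-H}\mathbf 1_j\|_{L^2\to L^\infty}\le Ce^{-|i-j|}$. Since
$\|\mathbf 1_l\psi\|_2\le\|\psi\|$, summation over $j$ and $l$ gives
\eqref{eq:3.2}.

Now choose $\alpha<\alpha_1<\beta_1<\beta_2<\beta$ and a smooth function $\zeta$
with $\zeta=1$ on $(-\infty,\alpha_1]$ and $\zeta=0$ on $[\beta_1,\infty)$. We
claim that
\begin{equation}\label{eq:3.3}
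\|e^{-\tau L}(1-\zeta)(L)\|\le Ce^{-\alpha\tau},\qquad
\|e^{\tau L}\zeta(L)\|\le Ce^{\beta_2\tau},\qquad\tau\ge0,
\end{equation}
as operators on $C_0(D)$, with $C$ independent of $D$ and $V$. These operators do
act on $C_0(D)$, because the range of $(1-\zeta)(L)$ is spanned by finitely many
eigenfunctions.

For $m(\lambda)=e^{-\tau\lambda}(1-\zeta(\lambda))$, the function $\widetilde m$
is supported in $\{b-s^2\ge\alpha_1\}$. Its norm in \eqref{eq:3.2} is thus at
most $C(1+\tau)^{n+2}e^{-\alpha_1\tau}$, which proves the first bound. For
$m(\lambda)=e^{\tau\lambda}\zeta(\lambda)$ and $\tau\ge2$, the derivatives of
$\widetilde m$ up to order $n+2$ are bounded by
\[
C(1+\tau)^{n+2}e^{\beta_1\tau}(1+|s|)^{n+2}e^{-s^2}.
\]
This proves the second bound for $\tau\ge2$. For $\tau\le2$ it follows from
$\|e^{\tau L}\|\le e^{2b}$ and the first bound at $\tau=0$.

Define
\[
(\mathcal TF)(t):=\int_{-\infty}^te^{(t-s)L}\zeta(L)F(s)\,ds
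-\int_t^0e^{(t-s)L}(1-\zeta)(L)F(s)\,ds.
\]
By \eqref{eq:3.3}, the first integral is bounded by
$Ce^{\beta t}\|F\|_{Y_\beta}$ and the second by $Ce^{\alpha t}\|F\|_{Y_\beta}$.
For $r=\mathcal TF$ and $t'<t\le0$, the definition gives
\[
r(t)-e^{(t-t')L}r(t')=\int_{t'}^te^{(t-s)L}F(s)\,ds.
\]
Thus $r$ is continuous and is a mild solution.
\end{proof}

\section{A periodic collapse}
In this section ``periodic'' refers to the periods $2a_1,\dots,2a_n$ in space.

\begin{lemma}\label{L4}
There exist $\gamma>0$ and a classical solution $U$ of
$\partial_tU=\Delta U+f(U)$ on $\R\times\R^n$, odd with respect to every grid
hyperplane, such that $|U|\le|\Phi|$ and
\begin{equation}\label{eq:4.1}
\|U(t)-\Phi\|\le Ce^{\gamma t}\quad(t\le0),\qquad
\|U(t)\|\le Ce^{-\gamma t}\quad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ is odd, it suffices to construct $U$ in $Q$ and reflect it. If $\omega$
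is an equilibrium in $Q$ with $0\le\omega\le\phi$, then
$\int_Q\omega\phi(\phi^{p-1}-\omega^{p-1})\,dx=0$. By the strong maximum
principle,
\begin{equation}\label{eq:4.2}
\omega=0\quad\mbox{or}\quad\omega=\phi.
\end{equation}
Let $\nu$ be the largest Dirichlet eigenvalue of $\Delta+f'(\phi)$ in $Q$, with
eigenfunction $\chi>0$. Using $\phi$ as a test function, we see that $\nu>0$. Fix
$d_0\in(0,\|\phi\|)$ such that $|f'(s)-f'(s')|\le\nu/2$ whenever
$s,s'\in[0,\|\phi\|]$ and $|s-s'|\le d_0$.

For $0<\theta<1$ the function $\theta\phi$ is a supersolution. So the solution
$U_\theta$ with this datum is nonnegative and nonincreasing in time, and it tends
to $0$ by \eqref{eq:4.2}. For $\theta$ near $1$, choose $t_\theta$ with
$\|\phi-U_\theta(t_\theta)\|=d_0$. By continuous dependence, $t_\theta\to\infty$
as $\theta\to1$. Along a subsequence, $U_\theta(t_\theta+\cdot)$ converges to a
solution $U$ on $\R$ which is nonincreasing in time and satisfies
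\[
0\le U\le\phi,\qquad\|\phi-U(0)\|=d_0.
\]
Again by \eqref{eq:4.2}, $U(t)\to0$ as $t\to\infty$. The convergence is
exponential, because $0$ is linearly stable in $Q$.

For $t\le0$, the function $d=\phi-U$ takes values in $[0,d_0]$. It solves
$\partial_td=\Delta d+Wd$ with $f'(\phi)-\nu/2\le W\le C$. Hence
\[
\frac{d}{dt}\int_Qd(t)\chi\,dx\ge\frac\nu2\int_Qd(t)\chi\,dx,
\qquad\mbox{and so}\qquad\int_Qd(t)\chi\,dx\le Ce^{\nu t/2}.
\]
Put $\chi_0(x)=\prod_i\sin(\pi x_i/a_i)$. The sine series of the heat kernel of
$Q$ and the inequality $|\sin js|\le j|\sin s|$ show that this kernel is at most
$C\chi_0(x)\chi_0(x')$ at time $1$, and at least $c\chi_0(x)\chi_0(x')$ at some
large time $t_1$. The lower bound gives
$\chi\ge e^{-\nu t_1}e^{t_1\Delta}\chi\ge c\chi_0$. The upper bound then gives
\[
\|d(t)\|\le C\|e^\Delta d(t-1)\|\le C\int_Qd(t-1)\chi\,dx\le Ce^{\nu t/2},
\qquad t\le0.\qedhere
\]
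\end{proof}

We now linearize along $U$ in the class of all periodic functions. This class
contains positive functions, although $U$ changes sign.

\begin{lemma}\label{L5}
After decreasing $\gamma$ if necessary, there is a positive periodic classical
solution $\Psi$ of
\[
\partial_t\Psi=\Delta\Psi+f'(U)\Psi\quad\mbox{on}\quad\R\times\R^n
\]
such that
\begin{equation}\label{eq:4.3}
\|\Psi(t)\|+\|\nabla\Psi(t)\|\le C\min\{e^{\gamma t},1\},\qquad
\lim_{t\to\infty}\|\Psi(t)-1\|=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_*$ be the largest periodic eigenvalue of $\Delta+f'(\Phi)$, with
eigenfunction $\psi_*>0$. Since $f'(\Phi)$ is nonnegative and nonzero, we have
$\nu_*>0$. By \eqref{eq:4.1},
\[
q(t):=\int_{-\infty}^t\|f'(U(s))-f'(\Phi)\|\,ds<\infty.
\]
The functions $e^{\nu_*t-q(t)}\psi_*$ and $e^{\nu_*t+q(t)}\psi_*$ are a
subsolution and a supersolution. We solve from time $-j$ with datum
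$e^{-\nu_*j}\psi_*$ and let $j\to\infty$ along a subsequence. This gives a
solution $\Psi$ lying between the two.

For $t\ge0$ we have $0\le f'(U(t))\le Ce^{-(p-1)\gamma t}$. Hence $\Psi$ is
bounded, $\Psi(t)\ge\min\Psi(0)>0$ for $t\ge0$, and
\[
\|\Psi(t)-e^{(t-s)\Delta}\Psi(s)\|\le Ce^{-(p-1)\gamma s},\qquad t\ge s\ge0,
\]
where $e^{t\Delta}$ is here the periodic heat semigroup. As $t\to\infty$,
$e^{(t-s)\Delta}\Psi(s)$ tends to the mean of $\Psi(s)$. It follows that
$\Psi(t)$ converges uniformly to a positive constant, and we divide $\Psi$ by it.
Taking $\gamma\le\nu_*$ and using interior gradient estimates, we obtain
\eqref{eq:4.3}.
\end{proof}

\section{Ancient solutions}
For $R>0$, put $\B_R:=\{g\in C_c^2(\Omega):\|g\|_{C^2}\le R\}$. All four theorems
rest on the following construction.

\begin{proposition}\label{P}
Let $R>0$. For all sufficiently large $k$ there are ancient solutions $u_{k,g}$,
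$g\in\B_R$, with the following properties.
\begin{itemize}
\item[\rm(i)] The map $(t,g)\mapsto u_{k,g}(t)$ is continuous from
$(-\infty,0]\times\B_R$ to $X$. Moreover, $u_{k,g}(t)\to\Phi_k$ as
$t\to-\infty$, uniformly in $g$.
\item[\rm(ii)] The map $\Gamma_k(g):=u_{k,g}(0)$ satisfies
\[
\|\Gamma_k(0)\|\le\eta_k,\qquad
\|\Gamma_k(g)-\Gamma_k(\tilde g)-(g-\tilde g)\|\le\eta_k\|g-\tilde g\|_{C^2}
\]
for all $g,\tilde g\in\B_R$, where $\eta_k\to0$ as $k\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We first fix the constants. Put $\alpha=\gamma/(1+\delta)$. Let $A$ be given by
Lemma~\ref{L3} with $\beta=\gamma$ and $b=\|f'(\Phi)\|$. Translating $U$ and
$\Psi$ in time, we may assume by \eqref{eq:4.1} that
\begin{equation}\label{eq:5.1}
\|f'(U(t))-f'(\Phi)\|\le\frac1{4A}e^{\delta\alpha t},\qquad t\le0.
\end{equation}
This translation does not depend on $k$ or $g$. Below, $C$ may depend on $R$, but
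not on $k$, $g$ or $t$. Put
\[
D=k\Omega,\qquad\varepsilon=k^{-\frac2{p-1}},\qquad
\kappa=\varepsilon^\delta+\frac1k,\qquad T=(\log k)^2.
\]
Then $D$ is a grid domain, so $U$ vanishes on $\partial D$. Also
$\kappa(1+T)\to0$ as $k\to\infty$.

For $g\in\B_R$, put $G(y)=g(y/k)$. We look for a solution in $D$ on $(-\infty,T]$
of the form
\[
v=U+\varepsilon\Psi G+r.
\]
By Lemmas~\ref{L4} and \ref{L5}, the equation for $r$ is
$\partial_tr=\Delta r+N(g,r)$, where
\[
N(g,r):=f(v)-f(U)-\varepsilon f'(U)\Psi G
+\varepsilon(2\nabla\Psi\cdot\nabla G+\Psi\Delta G).
\]
This expression takes values in $C_0(D)$, and $N(0,0)=0$.

Let $(g,r)$ and $(\tilde g,\tilde r)$ be two pairs such that
\begin{equation}\label{eq:5.2}
\|r(t)\|,\ \|\tilde r(t)\|\le\varepsilon\min\{e^{\alpha t},1\}.
\end{equation}
Put $W=\int_0^1f'(\tilde v+s(v-\tilde v))\,ds$. Then
\begin{equation}\label{eq:5.3}
N(g,r)-N(\tilde g,\tilde r)=W(r-\tilde r)+\mathcal E,
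\end{equation}
where
\[
\mathcal E=\varepsilon(W-f'(U))\Psi(G-\tilde G)
+\varepsilon\bigl(2\nabla\Psi\cdot\nabla(G-\tilde G)
+\Psi\Delta(G-\tilde G)\bigr).
\]
By \eqref{eq:4.3}, \eqref{eq:5.2} and the H\"older continuity of $f'$,
\begin{equation}\label{eq:5.4}
\|W(t)-f'(U(t))\|\le C\varepsilon^\delta\min\{e^{\delta\alpha t},1\}.
\end{equation}
Each derivative of $G-\tilde G$ produces a factor $1/k$. Therefore
\begin{equation}\label{eq:5.5}
\|\mathcal E(t)\|\le
C\varepsilon\kappa\min\{e^{\gamma t},1\}\,\|g-\tilde g\|_{C^2}.
\end{equation}

\smallskip\noindent
{\it Step 1: negative times.}
Let $\mathcal T$ be the operator of Lemma~\ref{L3} for $V=f'(\Phi)$. On the ball
$\|r\|_{Y_\alpha}\le\varepsilon$, consider the map
\[
\mathcal F_g(r):=\mathcal T\bigl[N(g,r)-f'(\Phi)r\bigr].
\]
For large $k$, \eqref{eq:5.1} and \eqref{eq:5.4} give
$\|W(t)-f'(\Phi)\|\le(2A)^{-1}e^{\delta\alpha t}$ for $t\le0$. Since
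$(1+\delta)\alpha=\gamma$, it follows from \eqref{eq:5.3} and \eqref{eq:5.5} that
the argument of $\mathcal T$ lies in $Y_\gamma$, and that
\[
\|\mathcal F_g(r)-\mathcal F_{\tilde g}(\tilde r)\|_{Y_\alpha}
\le\frac12\|r-\tilde r\|_{Y_\alpha}+C\varepsilon\kappa\|g-\tilde g\|_{C^2}.
\]
Since $\mathcal F_0(0)=0$ and $\kappa\to0$, the map $\mathcal F_g$ is a
contraction of the ball for large $k$. Its fixed point $r_g$ solves the equation
for $t\le0$. Moreover, $r_0=0$ and
\begin{equation}\label{eq:5.6}
\|r_g-r_{\tilde g}\|_{Y_\alpha}\le C\varepsilon\kappa\|g-\tilde g\|_{C^2}.
\end{equation}

\smallskip\noindent
{\it Step 2: the interval $[0,T]$.}
We continue the corresponding solution $v_g$ forward in time. By uniqueness,
$r_0$ remains zero. As long as \eqref{eq:5.2} holds for $r_g$ and $r_{\tilde g}$,
we have
\[
0\le W(t)\le p\bigl(\|U(t)\|+C\varepsilon\bigr)^{p-1}
\le C\bigl(e^{-(p-1)\gamma t}+k^{-2}\bigr).
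\]
The integral of the right-hand side over $[0,T]$ is bounded independently of $k$.
Thus \eqref{eq:5.3}, \eqref{eq:5.5}, \eqref{eq:5.6} and Gronwall's inequality
yield
\begin{equation}\label{eq:5.7}
\|r_g(t)-r_{\tilde g}(t)\|\le C\varepsilon\kappa(1+T)\|g-\tilde g\|_{C^2}.
\end{equation}
For $\tilde g=0$ and large $k$, this improves \eqref{eq:5.2} to
$\|r_g(t)\|\le\varepsilon/2$. By a continuity argument, $v_g$ exists up to time
$T$, and \eqref{eq:5.7} holds on the whole of $[0,T]$.

\smallskip\noindent
{\it Step 3: scaling.}
Since $\varepsilon^{p-1}=k^{-2}$, the function
\[
u_{k,g}(t,x):=\varepsilon^{-1}v_g(T+k^2t,kx),\qquad t\le0,\quad x\in\Omega,
\]
is an ancient solution in $\Omega$. Property (i) follows from \eqref{eq:4.1},
\eqref{eq:4.3}, \eqref{eq:5.6} and \eqref{eq:5.7}. At $t=0$ we have
\[
\Gamma_k(g)(x)=\varepsilon^{-1}U(T,kx)+\Psi(T,kx)g(x)+\varepsilon^{-1}r_g(T,kx).
\]
Hence (ii) holds with
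\[
\eta_k=Ck^{\frac2{p-1}}e^{-\gamma(\log k)^2}+\|\Psi(T)-1\|+C\kappa(1+T),
\]
and this quantity tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $g\in C_c^2(\Omega)$ and $R>\|g\|_{C^2}$. By Proposition~\ref{P}, we have
$\Gamma_k(g)\in W^u(\Phi_k)$ and $\|\Gamma_k(g)-g\|\le(1+R)\eta_k\to0$. The
theorem follows, since $C_c^2(\Omega)$ is dense in $X$.
\end{proof}

\section{Connecting orbits and connectedness}
Approximation alone does not produce global solutions, because an arbitrarily
small perturbation of a nonzero equilibrium can blow up. The next lemma shows
that $W^u(\Phi_k)$ actually meets a given Lipschitz graph of finite codimension.
We allow the graph to depend on a parameter, for use in Section~7.

\begin{lemma}\label{L6}
Let $K\subset X$ be compact, let $P$ be a bounded projection of finite rank on
$X$, and put $B=\{y\in\ker P:\|y\|\le\rho\}$ with $\rho>0$. Let
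$h:K\times B\to PX$ be continuous and satisfy
\[
h(\varphi,0)=0,\qquad
\|h(\varphi,y)-h(\varphi,\tilde y)\|\le\Lambda\|y-\tilde y\|.
\]
Then there is $R>0$ such that, for all sufficiently large $k$, there exist
continuous maps $g:K\to\B_R$ and $y:K\to B$ with
\begin{equation}\label{eq:6.1}
\Gamma_k(g(\varphi))=\varphi+y(\varphi)+h(\varphi,y(\varphi)),
\qquad\varphi\in K.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta>0$ so small that
\[
3\theta\bigl(\|P\|+(1+\Lambda)\|I-P\|\bigr)\le\min\{1/2,\rho\}.
\]
Cutting off near $\partial\Omega$ and mollifying gives bounded linear operators
from $X$ to $C_c^2(\Omega)$. As operators on $X$ they converge strongly to the
identity, and hence uniformly on compact sets. We choose one of them, $J$, such
that
\[
\|J\varphi-\varphi\|\le\theta\quad(\varphi\in K),\qquad
\|J\xi-\xi\|\le\theta\|\xi\|\quad(\xi\in PX).
\]
Let $B'$ be the closed unit ball of $PX$, and take $R$ with $J(K+B')\subset\B_R$.
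Put
\[
e(\varphi,\xi):=\Gamma_k(J(\varphi+\xi))-\varphi-\xi,
\qquad\varphi\in K,\quad\xi\in B'.
\]
By Proposition~\ref{P}, for large $k$ the map $e$ is continuous, is bounded by
$3\theta$, and is $2\theta$-Lipschitz in $\xi$. By the choice of $\theta$,
\[
\xi\mapsto h\bigl(\varphi,(I-P)e(\varphi,\xi)\bigr)-Pe(\varphi,\xi)
\]
is well defined and is a contraction of $B'$, uniformly in $\varphi$. Its fixed
point $\xi(\varphi)$ is continuous in $\varphi$. Then \eqref{eq:6.1} holds with
$g(\varphi)=J(\varphi+\xi(\varphi))$ and
$y(\varphi)=(I-P)e(\varphi,\xi(\varphi))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Lemma~\ref{L6} with $K=\{w\}$ and with $P$, $\rho$, $h$ from
Lemma~\ref{L2}. For every large $k$ we obtain $g$ and $y$ such that
$u_{k,g}(0)=w+y+h(y)$. By Proposition~\ref{P}, this solution tends to $\Phi_k$ as
$t\to-\infty$. By Lemma~\ref{L2}, it extends to all positive times and tends to
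$w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
A connecting orbit together with its two limits is a continuous path in $\G$. Let
$w$ be an equilibrium. By Theorem~\ref{T2}, for large $k$ both $w$ and $0$ are
joined to $\Phi_k$ by such paths. Hence all equilibria lie in the path component
of $0$ in $\G$.

Let $\varphi\in\G$. Its forward orbit is a connected subset of $\G$. By
Lemma~\ref{L1}, some equilibrium $w$ lies in the closure of this orbit. The union
of the orbit with $\{w\}$ is therefore connected, and so $\varphi$ lies in the
connected component of $0$.

If $S(t)\varphi$ converges, its limit is an equilibrium, and the orbit together
with its limit is a path. This proves the last assertion.
\end{proof}

\section{Contraction of compact sets}
Under \eqref{eq:2.2}, Lemma~\ref{L2} has an analogue along every bounded orbit.
This is the usual construction of a stable foliation in the theory of inertial
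manifolds (compare \cite{FST}).

\begin{lemma}\label{L7}
Under the hypotheses of Theorem~\ref{T4}, there exist $P$, $\rho$ and $h$ as in
Lemma~\ref{L6} such that $\varphi+y+h(\varphi,y)\in\G$ for all $\varphi\in K$ and
$y\in B$.
\end{lemma}

\begin{proof}
Let $M-1$ be the supremum in \eqref{eq:2.3}. Put
$f_M(s)=f(\max\{-M,\min\{s,M\}\})$, which has Lipschitz constant
$\ell=pM^{p-1}$. Choose $j$ with $\lambda_{j+1}-\lambda_j\ge9\ell$, and let $P$
be the orthogonal projection onto the first $j$ Dirichlet eigenfunctions. Put
\[
N_\varphi(s,z)=f_M(S(s)\varphi+z)-f_M(S(s)\varphi).
\]
For $y\in\ker P$, consider the equation
\begin{align*}
z(t)=e^{t\Delta}y&+\int_0^te^{(t-s)\Delta}(I-P)N_\varphi(s,z(s))\,ds\\
&-\int_t^\infty e^{(t-s)\Delta}PN_\varphi(s,z(s))\,ds
\end{align*}
with the norm $|z|_\sigma=\sup_{t\ge0}e^{\sigma t}\|z(t)\|_2$, where
$\lambda_j<\sigma<\lambda_{j+1}$. The right-hand side has Lipschitz constant at
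most
\[
\frac\ell{\lambda_{j+1}-\sigma}+\frac\ell{\sigma-\lambda_j}.
\]
This is less than $1/2$ for $\sigma_1=\lambda_j+4\ell$ and for
$\sigma_2=\lambda_j+5\ell$. So there is a unique fixed point $z=z_{\varphi,y}$,
the same for both norms. It satisfies $z_{\varphi,0}=0$ and
$|z_{\varphi,y}-z_{\varphi,\tilde y}|_{\sigma_2}\le2\|y-\tilde y\|_2$.
Furthermore,
\[
|z_{\tilde\varphi,y}-z_{\varphi,y}|_{\sigma_1}
\le C\sup_{s\ge0}e^{\sigma_1s}
\min\bigl\{\|z_{\varphi,y}(s)\|_2,\ \|S(s)\tilde\varphi-S(s)\varphi\|_2\bigr\}.
\]
Since $\sigma_1<\sigma_2$, this tends to zero as $\tilde\varphi\to\varphi$ in
$K$. Hence $h(\varphi,y):=Pz_{\varphi,y}(0)$ satisfies the hypotheses of
Lemma~\ref{L6}.

The function $S(t)\varphi+z(t)$ solves the equation with $f_M$ in place of $f$,
and its datum is $\varphi+y+h(\varphi,y)\in X$. Since
$|z(t)|\le e^{\ell(t-s)}e^{(t-s)\Delta}|z(s)|$ pointwise, we have
\[
\|z(t)\|\le e^\ell\|z(0)\|\quad(t\le1),\qquad
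\|z(t)\|\le C\|z(t-1)\|_2\quad(t\ge1).
\]
Thus $\sup_{t\ge0}\|z(t)\|\le C\|y\|\le1$ if $\rho$ is small. The truncation is
then never active, and we have a global solution of \eqref{eq:1.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Take $P$, $\rho$, $h$ from Lemma~\ref{L7}. Fix a large $k$, and take $g$, $y$
from Lemma~\ref{L6}. The map
\[
(s,\varphi)\mapsto\varphi+sy(\varphi)+h(\varphi,sy(\varphi)),\qquad0\le s\le1,
\]
is a homotopy in $\G$ from the inclusion of $K$ to the map
$\varphi\mapsto u_{k,g(\varphi)}(0)$. In particular, $u_{k,g(\varphi)}(t)\in\G$
for all $t\le0$. By Proposition~\ref{P}~(i), letting $t$ run from $0$ to
$-\infty$ gives a further homotopy in $\G$, which ends at the constant map
$\Phi_k$.
\end{proof}

\section{Generalization}
In Theorems~\ref{T2} and \ref{T3}, the condition $p<p_S$ served only to provide a
positive equilibrium in a cell. With periodic boundary conditions we can use
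stripes instead. Let
\[
\mathbb T=\R^n/(2a_1\Z\times\dots\times2a_n\Z),\qquad X=C(\mathbb T).
\]
Define $\Phi_k$ by \eqref{eq:2.1}, where $\Phi=\Phi(x_1)$ is now the odd periodic
extension of a positive equilibrium in the interval $(0,a_1)$.

\begin{theorem}
For the equation $\partial_tu=\Delta u+|u|^{p-1}u$ on $\mathbb T$, the
conclusions of Theorems~\ref{T2} and \ref{T3} hold for every $n\ge1$ and every
$p>1$. If $p<p_S$, then the conclusions of Theorem~\ref{T1} hold as well.
\end{theorem}

\begin{proof}
In dimension one, Lemmas~\ref{L4} and \ref{L5} hold for all $p>1$. We regard the
resulting $U$ and $\Psi$ as functions on $\R\times\R^n$ that do not depend on
$x_2,\dots,x_n$.

Lemma~\ref{L3} holds on the dilated tori $D=k\mathbb T$, with a constant
independent of $k$. Indeed, in the proof of \eqref{eq:3.2} we use the cells of
the grid in place of unit cubes, and the distance of the torus in place of the
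Euclidean distance. The heat kernel is the periodized Gauss kernel, and both
off-diagonal estimates remain summable uniformly in $k$.

The proofs of Proposition~\ref{P} and of Lemmas~\ref{L2} and \ref{L6} then apply
with $C^2(\mathbb T)$ in place of $C_c^2(\Omega)$. They use no upper bound on
$p$, and this gives the first assertion. For $p<p_S$, the proof of Lemma~\ref{L1}
applies with $H^1(\mathbb T)$ in place of $H_0^1(\Omega)$. The second assertion
then follows as in Section~6.
\end{proof}

\end{document}
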